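\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{State exchange and collapse threshold at the exceptional point of attractive Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ground state and the unstable excited state of a trapped attractive condensate coalesce at an exceptional point. Brinker et al.\ proposed to detect it in the collapse signal and located it to about three digits in Gaussian model calculations, with an error that depends on the initial state. The permutation of the two states appeared to require complex scattering lengths. We prove for the full three-dimensional Gross-Pitaevskii equation, assuming only that the states meet in a tangent bifurcation, that a slow \emph{real} pulse of the scattering length produces this permutation. One pulse turns the ground state into the excited state and a second one restores it, with errors below any power of the pulse rate $\eps$. The height of this pulse sharply separates survival from runaway contraction. For pulses starting far enough from the bifurcation it is also, to all orders, the lowest height at which finite-time collapse occurs. It has an expansion in $\eps^2$ whose leading term is the exact critical scattering length.
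\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A trapped Bose-Einstein condensate with an attractive contact interaction is stable only up to a critical interaction strength. There the ground state meets an unstable excited state in a tangent bifurcation \cite{Hue99}. Such a bifurcation is a square root branch point of both the energy and the wave function, i.e., an exceptional point. Its standard signature is that the two states permute when the point is encircled in the complex plane of the scattering length \cite{Car08,Gut13}.

Since that plane is not available in the laboratory, Brinker, Fuchs, Main, Wunner, and Cartarius \cite{Bri15} looked for another signature. They change the scattering length suddenly, fit the extension of the collapsing cloud locally by two exponentials, and search for a degeneracy of the two frequencies. For a single Gaussian this gives the critical value of that ansatz exactly. For coupled Gaussians the sudden change also excites other modes. The result, $(Na)_{\rm cr}=-0.575\pm0.001$, then depends on the initial state. No error estimate for the Gross-Pitaevskii equation itself is given, and the states are not permuted.

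Slow monotonic ramps have been used to find the critical value in experiments \cite{Rob01} and simulations \cite{Par07}. The adiabatic theorems for nonlinear Schr\"odinger equations \cite{Gan17,Fer20,Bac26} do not apply there, because they require a spectral gap, which closes at the exceptional point. The most recent one, by Bachmann and Schraven \cite{Bac26}, treats repulsive ground states with an error of first order in the ramp rate. Rigorous results at a degenerate ground state \cite{Com03,Cuc20} concern constant interactions. For modulated interactions, sufficient conditions for collapse are known \cite{Kon05}.

In this paper we study a pulse of duration $2/\eps$ that raises the attraction $g=-8\pi Na$ to a peak value $h$ and lowers it again. We make no ansatz for the wave function. We find a threshold height
\begin{equation}
 h\sim g_{\rm c}+h_1\eps^2+h_2\eps^4+\dotsb ,
\label{eq:series}
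\end{equation}
where $g_{\rm c}$ is the exact position of the exceptional point. At the threshold the condensate passes through the exceptional point and ends in the excited state, and a second pulse brings it back. Below the threshold it survives forever, and just above it runs away. Under an explicit condition on the starting point, Eq.~\eqref{eq:series} also gives the lowest height for finite-time collapse. Thus the permutation itself becomes a real-time process, and $g_{\rm c}$ is determined to any order in $\eps$.

Several ideas are borrowed. Trajectories that pass from a stable to an unstable branch are the canards of singular perturbation theory, and our construction of the series follows that theory \cite{Ben81,Kru01}. Related finite-dimensional problems are the slow passage through a Hamiltonian transcritical bifurcation \cite{Hab00} and the overshoot of a fold in dissipative systems \cite{Rit19}. Relative energies are used for gapped states in \cite{Bac26}, and shooting along an unstable direction is a standard device \cite{Cot11}. Our collapse criterion combines an inequality of Ohta \cite{Oht18} with an argument of Duyckaerts and Roudenko \cite{Duy15}. The main new step is that the relative energy stays negative while the gap closes, which fixes the side on which the condensate leaves the branch.

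Section~\ref{sec:ham} sets up the dynamics and isolates the soft mode. Slow pulses are analyzed in Sec.~\ref{sec:analysis}. Section~\ref{sec:results} contains the theorems, and Sec.~\ref{sec:conclusion} concludes.

\section{Hamiltonian approach to the condensate dynamics}
\label{sec:ham}
In the units of \cite{Bri15} the condensate obeys
\begin{equation}
 \ii\partial_t\psi=\left[-\Delta+r^2-g(t)|\psi|^2\right]\psi ,\qquad \langle\psi|\psi\rangle=1 .
\label{eq:GPE}
\end{equation}
All functions are spherically symmetric. We write
\begin{equation}
 T=\int|\nabla\psi|^2,\quad V=\int r^2|\psi|^2,\quad W=\frac12\int|\psi|^4,\quad E_g=T+V-gW .
\end{equation}
The observable of \cite{Bri15} is $q=\sqrt V$. The energy space $\Sigma$ has the norm $\|\psi\|^2=T+V$, and $\dist(\psi,\phi)=\min_\theta\|\psi-\ee^{\ii\theta}\phi\|$. We use the standard Cauchy theory \cite{Caz03}. Solutions in $C(\Sigma)\cap C^1(\Sigma^*)$ exist locally, are unique, depend continuously on data and parameters, and satisfy $\dot E_g=-\dot gW$. Either they are global, or $\|\psi\|$ diverges in finite time, which we call \emph{collapse}.

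The following facts on stationary states are known. For each $\mu<3$ the equation $(-\Delta+r^2-\mu)v=v^3$ has a unique positive solution in $\Sigma$ \cite{Hir02}. It minimizes $(T+V-\mu\langle v|v\rangle)/\sqrt W$ (see \cite{Oht18}), and $L=-\Delta+r^2-\mu-3v^2$ is invertible on radial functions \cite{Shi16}. The normalized solutions therefore form a smooth branch $\phi_x$, which we label by $x=\mu_{\rm c}-\mu$ with a constant $\mu_{\rm c}$. The state $\phi_x$ is stationary for $g=G(x)=\langle v|v\rangle$. With $w(x)=W(\phi_x)$ the minimizing property gives, for normalized $\psi$ and every $g$,
\begin{equation}
 E_g(\psi)\ge E_g(\phi_x)\quad\text{if}\quad W(\psi)=w(x).
\label{eq:barrier}
\end{equation}
Along the branch $\mu=E-Gw$, $\dd E/\dd x=-G'w$, and $T-V=\frac32Gw$ by the virial theorem. Hence
\begin{equation}
 Gw'=1-2G'w,\qquad V=\frac\mu2+\frac{Gw}4,\qquad V'=-\frac{1+G'w}{4}.
\label{eq:branch}
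\end{equation}

The starting point of \cite{Bri15} is that the two states at a coupling $g_0$ originate in a tangent bifurcation. Placing it at $x=0$, we state this as follows.

\medskip\noindent
(T) \emph{There are $x_-<0<x_+$ with $G(x_\pm)=g_0$ such that $G''(0)<0$ and $xG'(x)<0$ for $0\ne x\in[x_-,x_+]$.}

\medskip\noindent
This shape of the branch is known numerically \cite{Hue99,Bri15}, and we assume it. We put $g_{\rm c}=G(0)$ and $q_{\rm c}^2=V(\phi_0)$. The subscripts $-$ and $+$ on $\phi,\mu,w,V,E$ refer to the ground state at $x_-$ and the excited state at $x_+$.

To remove the phase and the normalization, let $e$ be the oscillator ground state and write
\begin{equation}
 \psi=\ee^{\ii\theta}(\alpha e+u),\qquad \langle e|u\rangle=0,\qquad \alpha=\sqrt{1-\langle u|u\rangle}.
\end{equation}
These coordinates cover a neighborhood of every positive function, and $E_g$ is a smooth function of $u\in\Sigma$ that is even in $\Im u$. If $F$ is the right-hand side of Eq.~\eqref{eq:GPE} at $\theta=0$, then $\dot\theta=-\Re\langle e|F\rangle/\alpha$ and $\ii\dot u=F-\langle e|F\rangle e+\dot\theta u$. This is
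\begin{equation}
 \ii\dot u=\nabla E_g(u),
\label{eq:ham}
\end{equation}
where the gradient refers to the real scalar product $(u_1,u_2)=2\Re\langle u_1|u_2\rangle$.

Let $u_x$ represent $\phi_x$. The Hessian $Q_x$ of $E_{G(x)}$ at $u_x$ has a block $A$ on real and a block $B$ on imaginary directions. Both differ from $-\Delta+r^2$ by compact forms, so strict positivity implies coercivity in $\Sigma$. The block $B$ is the form of $-\Delta+r^2-\mu-v^2$ on $e^\perp$. It is coercive, since that operator is nonnegative and its kernel is spanned by $\phi_x\notin e^\perp$.

The block $A$ is the form of $L$ on $\phi_x^\perp$. By the minimizing property $L\ge0$ on $(v^3)^\perp$. A null vector $z$ there has $Lz\propto v^3\propto Lv$, hence $z\propto v$ and $z=0$. Thus $A$ is coercive on the hyperplane $(\nabla W,\cdot)=0$.

Differentiating the stationary equation gives $Au'=G'\nabla W$. If $w'$ vanished, coercivity would give $u'=0$, whereas $G'\ne0$ by Eq.~\eqref{eq:branch} and $\nabla W\ne0$. So $w'\ne0$, and under (T) it is positive because $w'(0)=1/g_{\rm c}$. For real $\eta$ and $\eta_\perp=\eta-(\nabla W,\eta)u'/w'$ we obtain
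\begin{equation}
 (A\eta,\eta)=\frac{G'}{w'}(\nabla W,\eta)^2+(A\eta_\perp,\eta_\perp).
\label{eq:A}
\end{equation}

The squared Bogoliubov frequencies are the eigenvalues of $A\xi=\nu B^{-1}\xi$. By the min-max principle the second eigenvalue has a positive lower bound. By Eq.~\eqref{eq:A} the lowest one, $\nu(x)$, has the sign of $G'$. It is therefore simple and smooth in a neighborhood of $[0,x_+]$. There we put $\zeta=B^{-1}\xi$ and normalize by $(\xi,\zeta)=1$ and $(\nabla W,\xi)>0$. The latter product cannot vanish when $\nu\le0$. Every complex $\eta$ splits as
\begin{gather}
 \eta=Y\xi+\ii P\zeta+z,\qquad Y=(\zeta,\Re\eta),\qquad P=(\xi,\Im\eta),\notag\\
 (Q_x\eta,\eta)=\nu Y^2+P^2+(Q_xz,z),\qquad (Q_xz,z)\ge c\|z\|^2 .
\label{eq:split}
\end{gather}
We abbreviate $Z^2=P^2+\|z\|^2$ and $m(x)=(u',B^{-1}u')$. At $x=0$ we have $\xi=u'/\sqrt m$, and differentiating $Au'=G'\nabla W$ gives
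\begin{equation}
 \nu'(0)=(A'\xi,\xi)=\frac{G''w'}{m}<0,\qquad
 \beta\equiv-\tfrac12\,\dd^3E(\xi,\xi,\xi)=-\frac{\nu'(0)}{2\sqrt m}>0 .
\label{eq:beta}
\end{equation}
The linearized motion $\dot Y=P$, $\dot P=-\nu Y$ becomes a Jordan block at the exceptional point $x=0$.

\section{Relative energy analysis of slow pulses}
\label{sec:analysis}
Can a real scattering length permute the two states? When a loop around $g_{\rm c}$ is flattened onto the real axis, it runs from $g_0$ to $g_{\rm c}$ and back, while $x$ runs once from $x_-$ to $x_+$. We therefore consider the pulse
\begin{equation}
 g(t)=g_0+(h-g_0)f(s),\qquad s=\eps t,\qquad \psi(-1/\eps)=\phi_- .
\label{eq:pulse}
\end{equation}
The shape $f$ is any smooth function that vanishes for $|s|\ge1$ and has $f(0)=1$, $f''(0)<0$, and $sf'(s)<0$ for $0<|s|<1$. By (T) and the Morse lemma there is a unique smooth function $x(s)\in[x_-,x_+]$, with the sign of $s$, such that
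\begin{equation}
 G(x(s))=g_0+(g_{\rm c}-g_0)f(s),\qquad \partial_sx(0)=\sqrt{(g_{\rm c}-g_0)f''(0)/G''(0)}>0 .
\end{equation}

The mechanism can be seen in the cubic model $\ddot X=X^2-t^2+\sigma$. For $\sigma=0$ the solution $X=t$ moves from the stable to the unstable equilibrium. The deviation $Y=X-t$ has the energy $H=\dot Y^2/2-tY^2-Y^3/3-\sigma Y$, and $\dot H=-Y^2$. Once $H$ is negative it stays negative, and then $Y$ cannot vanish. We now establish the same mechanism for Eq.~\eqref{eq:ham}.

Throughout, $K\ge1$ is an integer and $\eps$ is small, depending on $K$. Unless stated otherwise, the positive constants $c,C$ do not depend on $K$ or on the small parameters.

\begin{lemma}
\label{lem:formal}
There are real numbers $h_1,h_2,\dotsc$, with
\begin{equation}
 h_1=g_{\rm c}\left[m\,\partial_s^2x+\tfrac12m'(\partial_sx)^2\right]_{s=0},
\label{eq:h1}
\end{equation}
such that the pulse $\bar g$ of height $\bar h=g_{\rm c}+\sum_{k=1}^Kh_k\eps^{2k}$ has an approximate solution $U(s)$, smooth in $s$ and polynomial in $\eps$:
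\begin{equation}
 \ii\eps\partial_sU=\nabla E_{\bar g}(U)+R,\qquad \|R\|_{\Sigma^*}+\|\partial_sR\|_{\Sigma^*}\le\eps^{K+1}.
\end{equation}
It satisfies $\Re U=u_{x(s)}+O(\eps^2)$, $\Im U=O(\eps)$, and $U=u_{x_\pm}$ for $\pm s\ge1$. As long as a pulse of any height $h\ge g_0$ stays below $g_{\rm c}$ by a fixed margin, there is likewise an approximate solution $U^h$ on the stable branch, and it is smooth in $h$.
\end{lemma}

The proof is given in Appendix~\ref{app:series}. For the \emph{double pulse}, with shape $f(s)+f(2-s)$, we continue by $x(s)=x(2-s)$ and $U(s)=\overline{U(2-s)}$ for $s\ge1$.

Put $\sigma=h-\bar h$ and $\eta=u-U$. The relative energy $H=E_g(u)-E_g(U)-(\ii\dot U,\eta)$ equals
\begin{equation}
 \mathcal H(s,\eta)=E_{\bar g}(U+\eta)-E_{\bar g}(U)-(\nabla E_{\bar g}(U),\eta)-\sigma f\,[W(U+\eta)-W(U)]-(R,\eta).
\label{eq:H}
\end{equation}
It generates the motion, $\ii\dot\eta=\nabla_\eta\mathcal H$. From $\dot E_g=-\dot gW$ and $(\ii\dot U,\dot u)=-(\dot U,\nabla E_g(u))$ we get $\dd H/\dd s=\partial_s\mathcal H$ for solutions in $\Sigma$. With $Q=Q_{x(s)}$, Taylor expansion gives
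\begin{gather}
 H=\tfrac12(Q\eta,\eta)+O(\mathcal R),\qquad \frac{\dd H}{\dd s}=\tfrac12(\partial_sQ\,\eta,\eta)+O(\mathcal R),\notag\\
 \mathcal R=\eps\|\eta\|^2+\|\eta\|^3+(|\sigma|+\eps^{K+1})\|\eta\| .
\label{eq:taylor}
\end{gather}
Wherever the splitting \eqref{eq:split} is defined, we also have
\begin{align}
 \dot Y&=P+O(\eps\|\eta\|+\|\eta\|^2+|\sigma|+\eps^{K+1}),\notag\\
 \dot P&=-\nu Y-\tfrac12\,\dd^3E_{\bar g}(U)(\eta,\eta,\xi)+\sigma f\,(\nabla W(u),\xi)+O(\eps\|\eta\|+\|\eta\|^3+\eps^{K+1}).
\label{eq:YP}
\end{align}

If $Q$ is uniformly coercive and $\sigma=0$, then $H+C\eps^{2K+2}$ is comparable to $\|\eta\|^2+\eps^{2K+2}$. Gronwall's inequality then gives, for small initial deviations,
\begin{equation}
 \|\eta(s)\|\le C\left(\|\eta(-1)\|+\eps^{K+1}\right),
\label{eq:adiabatic}
\end{equation}
with $C$ depending on the coercivity constant. The same holds for $U^h$. The next lemma takes over where the gap closes.

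\begin{lemma}
\label{lem:sign}
Let $\rho>0$ be small, $s_0=\rho^2$, and let $\sigma_0\le\rho^4$ be small depending on $\rho$. Let $\eps^K\le|\sigma|\le\sigma_0$. Then $\|\eta(-s_0)\|<\rho$, and for $|s|\le s_0$, as long as $\|\eta\|\le\rho$,
\begin{equation}
 H(s)\le-c\,\frac{\sigma^2}{\rho^2}-c\int_{-s_0}^sY^2\,\dd s',\qquad Z^2+\sigma^2\le C\rho Y^2,\qquad \sigma Y>0 .
\label{eq:sign}
\end{equation}
There is a constant $c_0>0$ such that, if also $s\ge\eps^{1/3}$ and either $\sigma>0$ or $|Y|\le c_0s$, then
\begin{equation}
 \operatorname{sgn}(\sigma)\,\dot P\ge cs\,(|P|+|\sigma|).
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
Up to $s=-s_0$ the estimate \eqref{eq:adiabatic} applies to $U^h$, $U^{\bar h}$, and $U$. At that point, therefore,
\[
 \eta=U^h-U^{\bar h}+O(\eps^{K+1})=\sigma\left[fu'/G'+O(\eps+|\sigma|)\right],
\]
with constants depending on $\rho$. Here $G'$ is positive and of order $\rho^2$. Hence $\sigma Y>0$, and Eq.~\eqref{eq:H} gives, for small $\sigma_0$ and $\eps$,
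\[
 H(-s_0)=-\frac{\sigma^2f^2w'}{2G'}\,[1+o(1)]\le-c\,\frac{\sigma^2}{\rho^2}.
\]
For $|s|\le s_0$ and $\|\eta\|\le\rho$, Eqs.~\eqref{eq:split}, \eqref{eq:beta}, and \eqref{eq:taylor} give
\begin{equation}
 H\ge cZ^2-C(\rho Y^2+|\sigma Y|+\sigma^2),\qquad \frac{\dd H}{\dd s}\le-cY^2+C(Z^2+\sigma^2).
\label{eq:two}
\end{equation}
The term $-cY^2$ comes from $\nu'(0)\,\partial_sx(0)<0$. Eliminating $Z^2$, we find for small $\rho$
\[
 \frac{\dd H}{\dd s}\le C_1H-cY^2+C\sigma^2
\]
with a fixed constant $C_1$. We multiply by $\ee^{-C_1s}$ and integrate. The last term contributes only $O(\rho^2\sigma^2)$, which proves the first claim in \eqref{eq:sign}. Inserting it into the first inequality \eqref{eq:two} gives $Z^2+\sigma^2/\rho^2\le C\rho Y^2$. In particular $Y$ never vanishes and keeps its sign.

With these bounds Eq.~\eqref{eq:YP} becomes
\[
 \dot P=-\nu Y+\beta Y^2+\sigma f\,(\nabla W,\xi)+O\big(\eps|Y|+\sqrt\rho\,(Y^2+|\sigma|)\big).
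\]
For $s\ge\eps^{1/3}$ we have $-\nu\ge cs\gg\eps$. The first and third terms have the sign of $\sigma$. The second has that sign if $\sigma>0$, and it is dominated by the first if $|Y|\le c_0s$. Since $|P|+|\sigma|\le|Y|$, Eq.~\eqref{eq:growth} follows.
\end{proof}

If $\pm\dot P\ge k(|P|+|\sigma|)$ on a time interval of length $\Delta t$, integration forward or backward from its midpoint gives $\max|P|\ge|\sigma|(\ee^{k\Delta t/2}-1)$. Thus Eq.~\eqref{eq:growth} can hold on an interval with $s\ge s_{\min}$ only if
\begin{equation}
 \Delta t\le CK\,s_{\min}^{-1}\log(1/\eps).
\label{eq:time}
\end{equation}

It remains to treat the window $|\sigma|\le\eps^K$, for the single or the double pulse. Let $\Lambda$ be a large constant, and let $M$ be large depending on $\Lambda$. Put $s_1=M\eps^{2/3}$, $t_1=s_1/\eps$, and $t_2=(2-s_1)/\eps$. On $[t_1,t_2]$ the branch is unstable, and we define
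\begin{equation}
 \kappa=\sqrt{-\nu},\qquad y_\pm=P\pm\kappa Y,\qquad D=2H-y_+y_-+y_-^2+\eps^{2K-2}.
\end{equation}
Here $y_+$ is the growing component and $D$ measures all the others. Let $\tau(\sigma)$ be the first time in $[t_1,t_2)$ at which the solution lies in the cone $y_+^2\ge\Lambda D$, and put $\tau=\infty$ if there is none.

\begin{lemma}
\label{lem:shoot}
There is a number $p$, independent of $K$, such that the following holds for $K\ge p+2$ and $|\sigma|\le\eps^K$.

(i) $\|\eta\|\le\eps^{K-p}$ up to $t=\min(\tau,t_2)$. For the double pulse with $\tau=\infty$ this holds up to $t=3/\eps$.

(ii) From $\tau$ on, while $\|\eta\|\le\eps$ and $t<t_2$, we have $|y_-|+\|z\|\le C\Lambda^{-1/2}|y_+|$ and $\kappa/2\le\dot y_+/y_+\le2\kappa$.

(iii) There is a $\sigma$ with $\tau=\infty$, and another with $\tau=1/\eps$ and $y_+(\tau)>0$.
\end{lemma}

\begin{proof}
We assume $\|\eta\|\le\eps$, which the bound in (i) then justifies by continuity. Put $\|\eta\|_*=\|\eta\|+\eps^{K-1}$. Equations~\eqref{eq:taylor} and \eqref{eq:YP} reduce to
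\begin{gather*}
 2H=(Q\eta,\eta)+O(\eps\|\eta\|_*^2),\qquad \dot H=O(\eps\|\eta\|_*^2),\\
 \dot Y=P+O(\eps\|\eta\|_*),\qquad \dot P=-\nu Y+O(\eps\|\eta\|_*).
\end{gather*}
Let $b(s)$ be the distance from $s$ to the nearest peak of the pulse. We distinguish three zones.

On the stable side with $b\ge s_1$, Eq.~\eqref{eq:A} shows that $I=2H+\eps^{2K-2}\ge cb\|\eta\|_*^2$. Hence $\dd I/\dd s\le CI/b$, and $I$ grows at most by a fixed power of $1/\eps$.

For $b\le s_1$ we add $C_M\eps^{2/3}Y^2$ to $I$, with $C_M$ large. Then $I\ge c(\eps^{2/3}\|\eta\|_*^2+P^2)$, and thus $\dot I\le C_M'\eps^{1/3}I$. This zone lasts a time $2M\eps^{-1/3}$, so $I$ grows by a bounded factor.

On $[t_1,t_2]$ we have $\kappa^2\ge cb$ and $|\dot\kappa|\le C\eps/\kappa$. Let $n^2=y_+^2+y_-^2+\|z\|^2+\eps^{2K-2}$, so that $\|\eta\|_*\le Cn/\kappa$. Then
\begin{gather*}
 D=y_-^2+(Qz,z)+\eps^{2K-2}+O(\eps^{1/3}n^2),\\
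 \dot y_\pm=\pm\kappa y_\pm+O(\eps\kappa^{-2}n),\qquad \dot D\le C\eps\kappa^{-2}n^2 .
\end{gather*}
Outside the cone $n^2\le C\Lambda D$, so $\dd D/\dd s\le C\Lambda D/b$, and again only a fixed power of $1/\eps$ is lost. In each zone the quantity just estimated lies between $\eps\|\eta\|_*^2$ and $C\|\eta\|_*^2$. Since $\|\eta\|_*=\eps^{K-1}$ initially, (i) follows.

Inside the cone the formula for $D$ gives $y_+\ne0$, $n\le C|y_+|$, and the first bound in (ii). As $\eps\kappa^{-3}\le CM^{-3/2}$, large $M$ gives the second bound and $\frac{\dd}{\dd t}(y_+^2-\Lambda D)>0$. So the solution enters the cone strictly and stays inside, with a fixed sign of $y_+$. This proves (ii).

By strict entry and continuous dependence, the sets $S_\pm=\{\sigma:\tau<\infty,\ \pm y_+(\tau)>0\}$ are disjoint and open in $[-\eps^K,\eps^K]$, and $\tau$ is continuous on them. Let $\sigma=\pm\eps^K$. If $\tau\ge s_0/\eps$, then Eq.~\eqref{eq:growth} would hold for $s_0/2\le s\le s_0$, which contradicts Eq.~\eqref{eq:time}. So $\tau<s_0/\eps$. In the cone $y_+$ has the sign of $Y=(y_+-y_-)/2\kappa$, and Lemma~\ref{lem:sign} gives $\pm\eps^K\in S_\pm$.

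Let $\sigma_*$ be the largest value not in $S_+$. It is not in the open set $S_-$ either, so $\tau(\sigma_*)=\infty$. By continuous dependence $\tau>1/\eps$ slightly above $\sigma_*$. The intermediate value theorem on $(\sigma_*,\eps^K]\subset S_+$ completes (iii).
\end{proof}

\section{Results and discussion}
\label{sec:results}
We first treat the pulses \eqref{eq:pulse}, where only the height is adjusted, and then pulses stabilized by feedback.

\subsection{Pulses of fixed shape}

\begin{theorem}
\label{thm:main}
Assume (T). There are $d,d'>0$ such that the following holds for every $K\ge1$ and all sufficiently small $\eps$, with $\bar h=g_{\rm c}+\sum_{k=1}^Kh_k\eps^{2k}$. Parts (b)--(d) refer to the single pulse.

(a) \emph{Exchange.} For some height with $|h-\bar h|\le\eps^K$ the double pulse gives
\begin{equation}
 \dist\big(\psi(1/\eps),\phi_+\big)\le\eps^K,\qquad \dist\big(\psi(3/\eps),\phi_-\big)\le\eps^K .
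\end{equation}
During both pulses $\dist(\psi(t),\phi_{x(\eps t)})\le C\eps$ and $q^2(t)=V(\phi_{x(\eps t)})+O(\eps^2)$.

(b) \emph{Survival.} If $g_0\le h\le\bar h-\eps^K$, the solution is global and bounded in $\Sigma$. It has $q^2>q_{\rm c}^2-d$ for $t\le2\eps^{-2/3}$, and $W\le w_+-d'$ after the pulse.

(c) \emph{Runaway.} If $\bar h+\eps^K\le h\le g_{\rm c}+d'$, then $q^2\le q_{\rm c}^2-2d$ at some time $t\le2\eps^{-2/3}$.

(d) \emph{Collapse threshold.} Let $\mu_+<g_0w_+/4$, which holds in particular if $\mu_+\le0$. Then the infimum $h_{\rm coll}(\eps)$ of all heights $h\ge g_0$ that lead to collapse satisfies $|h_{\rm coll}-\bar h|\le\eps^K$.
\end{theorem}

\begin{proof}
(a) We apply Lemma~\ref{lem:shoot} with an integer larger than $K+p+2$ in place of $K$, and take the $\sigma$ with $\tau=\infty$. The additional terms change $\bar h$ only by $O(\eps^{2K+2})$. The claims follow from Lemma~\ref{lem:formal}. The error in $q^2$ is of second order because $V$ is even in $\Im u$.

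(c) With $d'\le\sigma_0/2$, Lemma~\ref{lem:sign} applies. By Eq.~\eqref{eq:time}, Eq.~\eqref{eq:growth} cannot hold for all $s\in[\eps^{1/3},2\eps^{1/3}]$. So $\|\eta\|$ reaches $\rho$ at some $s\in[-s_0,2\eps^{1/3}]$. At that time $Y\ge c\rho$ and $Z\le C\rho^{3/2}$. Equation~\eqref{eq:branch} gives
\[
 q^2=q_{\rm c}^2-\frac{Y}{4\sqrt{m(0)}}+O(\rho^{3/2})\le q_{\rm c}^2-2d,
\]
where $d$ is a small constant multiple of $\rho$.

(b) Let first $-\sigma_0\le\sigma\le-\eps^K$, so that $Y<0$. By Eqs.~\eqref{eq:beta} and \eqref{eq:sign},
\[
 0>H\ge\tfrac12\nu Y^2+\tfrac13\beta|Y|^3-C\left(\eps Y^2+\sqrt\rho\,|Y|^3+|\sigma Y|\right).
\]
Hence $|Y|\le C(\rho^2+\eps+|\sigma|^{1/2})\le C\rho^2$. So $\|\eta\|$ stays below $\rho$, and $q^2\ge q_{\rm c}^2-C\rho^2>q_{\rm c}^2-d$ for $|s|\le s_0$. At earlier times the solution follows the stable branch, on which $V>q_{\rm c}^2$ by Eq.~\eqref{eq:branch}.

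In the rest of this part the constants may depend on $\rho$ and $K$. By Eq.~\eqref{eq:time}, every time interval of length $C\log(1/\eps)$ with $s_0/2\le s\le s_0$ contains a point where $|Y|\ge c_0s_0/2$. As $|\dot Y|\le C$, Eq.~\eqref{eq:sign} gives $H(s_0)\le-c/\log(1/\eps)$. Then Eq.~\eqref{eq:two} gives $Y^2(s_0)\ge c/\log(1/\eps)$.

Let $x_0=x(s_0)$. At $s_0$ we have $E_g(\psi)-E_g(\phi_{x_0})=H+O(\eps)$ and $W-w(x_0)\le-c|Y|+C\eps$. Therefore
\begin{equation}
 E_g(\psi)<E_g(\phi_{x_0}),\qquad W(\psi)<w(x_0).
\label{eq:trap}
\end{equation}
Both inequalities persist. Indeed $\dot g\le0$ from now on, so the energy difference has the derivative $-\dot g\,[W-w(x_0)]\le0$ while they hold, and $W=w(x_0)$ is excluded by Eq.~\eqref{eq:barrier}. Thus $T+V=E_g+gW$ is bounded, and we may take $d'\le w_+-w(x_0)$.

If $\sigma\le-\sigma_0$, Eq.~\eqref{eq:adiabatic} applies to $U^h$ during the whole pulse. The solution follows the stable branch and ends within $O(\eps^{K+1})$ of $\phi_-$. Then Eq.~\eqref{eq:trap} holds after the pulse, because $\partial_xE_{g_0}(\phi_x)=(G-g_0)w'>0$ on $(x_-,x_0]$.

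(d) The lower bound is (b). For the upper bound we enlarge $K$ as in (a) and take the $\sigma$ with $\tau=1/\eps$ and $y_+>0$. After $\tau$ we have $g=g_0$ and $U=u_{x_+}$, and $H=E-E_+$ is conserved. By Lemma~\ref{lem:shoot}, $y_+$ grows exponentially from $O(\eps^2)$ to order $\eps$. During this growth
\[
 cy_+\le W-w_+\le Cy_+,\qquad |E-E_+|\le C\Lambda^{-1/2}y_+^2(\tau).
\]
By Eq.~\eqref{eq:branch} the assumption on $\mu_+$ means $V_+<\frac38g_0w_+$. For large $\Lambda$, inequality \eqref{eq:ohta} of Appendix~\ref{app:virial} therefore gives $\ddot V\le-cy_+\le-c'\dot y_+$. Also $|\dot V(\tau)|\le Cy_+(\tau)$, since $\dot V$ vanishes for real functions. Hence $\dot V(t)\le Cy_+(\tau)-c'y_+(t)$. Once $y_+(t)/y_+(\tau)$ is large, we have $\dot q<0$, $\dot q^2>4(E-E_+)$, and $W>w_+$. The solution then collapses by Lemma~\ref{lem:collapse}.
\end{proof}

Part (a) is the permutation that characterizes a second-order exceptional point: one closed cycle of the parameter exchanges the states, and two cycles restore them. It is visible in the observable of \cite{Bri15}. By Eq.~\eqref{eq:branch},
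\begin{equation}
 q^2(t)=q_{\rm c}^2-\tfrac14\,\partial_sx(0)\,\eps t+O\big(\eps^2(1+t^2)\big).
\end{equation}
The extension passes linearly through $q_{\rm c}$ while the coupling turns around quadratically. A single signal thus traces both sheets of the square root $q-q_{\rm c}\propto\pm\sqrt{g_{\rm c}-g}$.

Parts (b)--(d) locate the exceptional point without fitting or differentiating the signal. One only records whether the cloud runs away. The starting coupling $g_0$ and the shape $f$ affect the corrections $h_k$, but not the limit $g_{\rm c}$. The corrections can be eliminated without knowing them. For example,
\begin{equation}
 \tfrac13\left[4h_{\rm coll}(\eps/2)-h_{\rm coll}(\eps)\right]=g_{\rm c}+O(\eps^4),
\end{equation}
and extrapolation from $j$ rates leaves an error $O(\eps^{2j})$. The same holds for the boundary between (b) and (c), which needs no condition on $\mu_+$. The higher Bogoliubov modes, which limit the accuracy in \cite{Bri15}, are included in these error bounds.

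\subsection{Pulses with feedback}
By (b) and (c), the heights near $g_{\rm c}$ for which the condensate follows the whole branch form a window narrower than any power of $\eps$. This makes the threshold sharp, but it makes the complete exchange sensitive to errors. Feedback removes the sensitivity, as in the control-based continuation of mechanical systems through folds \cite{Sie08}. For the condensate there is a feedback that preserves the Hamiltonian structure. Assumption (T) is not needed here.

\begin{theorem}
\label{thm:feedback}
Let $x(s)$ be any smooth path on the branch that is constant for $s\le-1$ and for $s\ge1$. Let $k>\max(-G'/w')$ along it, and set
\begin{equation}
 g(t)=G(x(\eps t))-k\left[W(\psi(t))-w(x(\eps t))\right].
\label{eq:feedback}
\end{equation}
Let $K\ge1$, and let $\eps$ and $\delta=\dist(\psi(-1/\eps),\phi_{x(-1)})$ be small. Then for $|t|\le1/\eps$
\[
 \dist\big(\psi(t),\phi_{x(\eps t)}\big)\le C(\delta+\eps),\qquad g(t)=G(x(\eps t))+O(\delta+\eps^2),
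\]
and $\dist(\psi(1/\eps),\phi_{x(1)})\le C(\delta+\eps^K)$.
\end{theorem}

\begin{proof}
With Eq.~\eqref{eq:feedback} the motion is generated by $E_{G(x)}+\frac k2[W-w(x)]^2$. This function is even in $\Im u$ and stationary at $u_x$. Its Hessian there has the same block $B$, while $G'/w'$ in Eq.~\eqref{eq:A} is replaced by $G'/w'+k>0$. The Hessian is thus coercive along the entire path. The regular case of Appendix~\ref{app:series} and the estimate \eqref{eq:adiabatic} apply without change. The bound on $g$ follows because $W$ is even in $\Im u$.
\end{proof}

For a path from $x_-$ to $x_+$ this realizes the exchange without fine tuning. The largest coupling applied is $g_{\rm c}+O(\delta+\eps^2)$. The price is that the branch must be known and $W$ must be monitored.

\section{Conclusion}
\label{sec:conclusion}
Within the full Gross-Pitaevskii equation, a slow real pulse of the scattering length permutes the two states that meet at the exceptional point. The height at which this happens is the threshold for runaway contraction and, under the condition of Theorem~\ref{thm:main}(d), for collapse. It determines the critical scattering length to every order in the pulse rate.

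The result has three limitations. Theorem~\ref{thm:main} takes the tangent bifurcation (T) as given, as does \cite{Bri15}. Finite-time collapse is proved for a height within $\eps^K$ of the threshold, while for the other heights just above it we prove only a contraction by a fixed amount. Finally, the statements are asymptotic, and we have not evaluated how small $\eps$ must be in practice. In an experiment, atom loss and fluctuations beyond the mean field will limit the duration of the pulse.

\appendix

\section{Construction of the approximate solution}
\label{app:series}
We prove Lemma~\ref{lem:formal}. Write $U=X+\ii\eps\Pi$ with real $X$ and $\Pi$. Since $E_g$ is even in $\Im u$, Eq.~\eqref{eq:ham} reads
\begin{equation}
 -\eps^2\partial_s\Pi=\nabla E_g(X)+\tfrac12\eps^2\nabla_X(B\Pi,\Pi)+O(\eps^4),\qquad \partial_sX=B\Pi+O(\eps^2).
\label{eq:formal}
\end{equation}
Here $B$ is the imaginary block of the Hessian at $(X,g)$, and the remainders are smooth and even in $\eps$. We insert $X=\sum\eps^{2k}X_k$, $\Pi=\sum\eps^{2k}\Pi_k$, and the series \eqref{eq:series}. The lowest order is solved by $X_0=u_{x(s)}$ and $\Pi_0=(\partial_sx)B^{-1}u'$. At order $k\ge1$ the first equation is
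\begin{equation}
 AX_k=h_kf\,\nabla W+F_k(s),
\label{eq:rec}
\end{equation}
where $F_k\in\Sigma^*$ is smooth in $s$ and known from the lower orders. The second equation then determines $\Pi_k$, because $B$ is invertible.

To solve Eq.~\eqref{eq:rec}, put $X_k=\gamma u'+X_\perp$ with $(\nabla W,X_\perp)=0$. Testing with the hyperplane $(\nabla W,\cdot)=0$, on which $A$ is coercive, determines a smooth $X_\perp$. Testing with $u'$ gives
\[
 G'(x(s))\,w'\gamma=h_kfw'+(F_k,u').
\]
The factor $G'(x(s))$ vanishes only at $s=0$, and this zero is simple. Hence $\gamma$ is smooth precisely if $h_k=-g_{\rm c}(F_k,u')|_{s=0}$. By induction all corrections vanish for $|s|\ge1$. Truncation at $k=K$ leaves a residual that is $O(\eps^{2K+2})$ together with its $s$-derivative.

In the regular case, where $A$ is invertible throughout, the recursion is solvable without correcting the height. It depends smoothly on $h$ and gives $U^h$.

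For $k=1$ put $\chi=B^{-1}u'$. At $s=0$, where $G'=0$, Eq.~\eqref{eq:formal} gives
\[
 -(F_1,u')=m\,\partial_s^2x+(\partial_sx)^2\left[(\chi',u')+\tfrac12(B'\chi,\chi)\right].
\]
The bracket equals $(u'',\chi)-\frac12(B'\chi,\chi)=m'/2$, which proves Eq.~\eqref{eq:h1}.

\section{Virial criterion for collapse}
\label{app:virial}
Let $g=g_0$ be constant. The virial identities are
\begin{equation}
 \dot V=4\,\Im\!\int\bar\psi\,\boldsymbol r\cdot\nabla\psi,\qquad \ddot V=8J,\qquad J=T-V-\tfrac32g_0W=E-2V-\tfrac12g_0W,
\end{equation}
and $J(\phi_+)=0$. For $W>w_+$ put $\ell=(w_+/W)^{1/3}<1$. Following Ohta \cite{Oht18}, we apply Eq.~\eqref{eq:barrier} to $\ell^{3/2}\psi(\ell\boldsymbol r)$:
\[
 E_+\le E-(1-\ell^2)J+\frac{(1-\ell^2)^2}{\ell^2}\left[V-g_0w_+\frac{2+1/\ell}{2(1+\ell)^2}\right].
\]
The last fraction is at least $3/8$, so
\begin{equation}
 J\le\frac{E-E_+}{1-\ell^2}+\frac{1-\ell^2}{\ell^2}\left(V-\tfrac38g_0w_+\right).
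\label{eq:ohta}
\end{equation}

\begin{lemma}
\label{lem:collapse}
Let $V_+<\frac38g_0w_+$. If $W>w_+$, $\dot q<0$, and $\dot q^2>4(E-E_+)$ at some time, then the solution collapses.
\end{lemma}

\begin{proof}
Every normalized function with $W>w_+$ and $E<E_+$ has $J<0$. For $V\le V_+$ this follows from Eq.~\eqref{eq:ohta}. For $V>V_+$ it follows from $J<E_+-2V_+-\frac12g_0w_+=0$.

As in \cite{Duy15}, we apply this to $\tilde\psi=\psi\exp(-\ii\dot qr^2/4q)$. This function has the same $V$ and $W$ as $\psi$, with $\tilde E=E-\dot q^2/4$ and $\tilde J=J-\dot q^2/4=q\ddot q/4$. So $\ddot q<0$ while the three inequalities hold. Then $\dot q$ stays negative and $\tilde E$ stays below $E_+$, and Eq.~\eqref{eq:barrier} excludes $W=w_+$. The inequalities therefore persist. A concave decreasing $q$ cannot remain positive forever, so the solution is not global.
\end{proof}

\end{document}
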